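\documentclass[aps,prb,reprint,amssymb,amsmath]{revtex4-1}

\begin{document}
\title{Dephasing in double quantum well heterostructures beyond the logarithmic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The electron-electron dephasing rate is calculated, including the constant under the logarithm, for a diffusive quantum well that is Coulomb coupled to any number of other wells. Whatever the conductivities of these wells, the singlet rate lies between two bounds fixed by one static capacitance. A second well slows the dephasing if it conducts well. It accelerates the dephasing if it is more than $6\varkappa d+5$ times as resistive as the first, where $\varkappa d$ is the interwell distance in units of the screening length. For two identical wells the rate and the magnetoconductivity are obtained at any rate of incoherent interwell transitions. For the structure in which Minkov \emph{et al.} saw no effect of the second well, the calculated change of the diffusive contribution is 6\% of the measured rate, against the 25\% effect expected there.
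\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intr}

The dephasing of a single diffusive two-dimensional layer by the electron-electron ({\it e-e}) interaction is well understood. The rate is $1/\tau_\phi\simeq (T/g)\ln T\tau_\phi$, where $g$ is the conductance in units of $e^2/h$.\cite{AAK,AAG} The triplet contribution\cite{Nar02} and the constant accompanying the singlet logarithm\cite{Marq} are also known. A second layer brings in the distance $d$, the ratio of the conductances and the interwell transition time $\tau_{12}$. It screens the fluctuating potential in the first layer and also adds noise of its own.

Minkov \emph{et al.}\cite{Minkov} found that $\tau_\phi$ in one GaAs well stays unchanged when the neighboring well is filled, although the singlet theory quoted by them predicts an increase of about 25\%. Burmistrov, Gornyi and Tikhonov\cite{BGT,Bur} then calculated the rate with the multiplet channels included and reported agreement with the data. Their result has logarithmic accuracy and refers to identical wells with common disorder and negligible tunneling. Kechedzhi, Hwang and Das Sarma\cite{Kech} estimated the rate for two unequal graphene layers and reported its suppression by the screening. The noise of a gate was considered for wires by Guinea.\cite{Guinea} The theories of weak localization with interwell transitions\cite{Averkiev,Raichev} take $\tau_\phi$ as a given parameter.

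Logarithmic accuracy is hardly sufficient here, since $\ln T\tau_\phi\approx 2$ in the experiment. In this paper we find the rate with the next term for an arbitrary stack of wells, Eq.~(\ref{main}). From it we derive bounds on the effect that any neighbors can have, Eq.~(\ref{bound}), and show that the effect of a second well can have either sign. We then include the transitions between identical wells, both in the electron paths and in the noise, Eqs.~(\ref{tun}) and (\ref{fast}), and return to the experiment.

\section{Model details}
\label{sec:model}

We consider $N$ parallel wells with densities of states $\nu_i$ (both spins), diffusion coefficients $D_i$, transport times $\tau_i$ and conductances $g_i=2\pi\nu_iD_i\gg1$. We put $\hbar=k_B=1$. The dephasing is calculated in well 1, whose index is usually dropped. The random potentials of different wells are independent. Spin-orbit scattering and the Cooper channel are neglected, and the interwell transitions are switched off until Eq.~(\ref{odd}).

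The temperature is in the diffusive range, $1/\tau_\phi\ll T\ll1/\tau_i$, and all the lengths $\sqrt{D_i/T}$ exceed all the mean free paths, interwell distances and screening lengths. The electrostatics is then local and is described by a constant, symmetric, non-negative capacitance matrix $\hat C$. A gap of width $d$ has the capacitance $\nu/2\varkappa d$, where $\varkappa=2\pi e^2\nu/\epsilon$ is the inverse screening length. An ideal gate is the limit $\nu_i,D_i\to\infty$.

The screened interaction is $\hat U=(\hat C+\hat\Pi)^{-1}$, where $\hat\Pi$ is diagonal with $\Pi_i=\nu_iD_iq^2/(D_iq^2-i\omega)$. It depends only on $z=-i\omega/Dq^2$. With $\hat M=(1+\hat\nu^{-1/2}\hat C\hat\nu^{-1/2})^{-1}$ and $\hat{\cal D}={\rm diag}(D_i/D)$, matrix inversion gives
\begin{equation}
\hat\nu^{1/2}\hat U\hat\nu^{1/2}=\hat M+z\hat M\big[\hat{\cal D}+z(1-\hat M)\big]^{-1}\hat M .
\end{equation}
The matrix $\hat{\cal D}^{-1/2}(1-\hat M)\hat{\cal D}^{-1/2}$ is non-negative. Let its eigenvalues be $1/\lambda_n$, with $0<\lambda_n\le\infty$, and its eigenvectors $e_n$. Then ${\cal U}(z)=\nu U_{11}$ is a sum over diffusion modes,
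\begin{equation}
{\cal U}(z)-{\cal U}(0)=\sum_nA_n\frac{(1+\lambda_n)z}{z+\lambda_n},
\label{modes}
\end{equation}
with weights $A_n=(\hat M\hat{\cal D}^{-1/2}e_n)_1^2\,\lambda_n/(1+\lambda_n)\ge0$. Their sum is $A={\cal U}(1)-{\cal U}(0)$. An isolated well has one mode, with $\lambda=\infty$ and $A=1$.

A channel with a Landau parameter $F$ has ${\cal U}=F(1+z)/(1+F+z)$. This is again of the form (\ref{modes}), with $\lambda=1+F$ and the weight
\begin{equation}
a(\lambda)=\frac{(\lambda-1)^2}{\lambda(\lambda+1)} .
\label{a}
\end{equation}
The triplet interaction thus adds three modes with $\lambda=1+F^\sigma$. The classical noise spectrum is $S=-(2T/\omega)\,{\rm Im}\,U_{11}$, so in the time domain each mode contributes
\begin{equation}
S_n(q,t)=\frac{T}{\nu}A_n(1+\lambda_n)\,e^{-\lambda_nDq^2|t|}.
\label{noise}
\end{equation}

We use two established results on the action of this noise.

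(i) At $\omega\ll T$ it acts as a classical field.\cite{AAK} A closed path ${\bf r}(t_1)$ of duration $t$ and its time reverse acquire the phase difference
\begin{equation}
\varphi=\int_0^t dt_1\big[V({\bf r}(t_1),t_1)-V({\bf r}(t_1),t-t_1)\big].
\label{phase}
\end{equation}

(ii) At $\omega\gg1/\tau_\phi$ it gives the golden-rule rate with Pauli blocking.\cite{AAG,Nar02,Marq} After averaging over the electron energy, this rate is
\begin{equation}
\gamma=2\int\frac{d^2q\,d\omega}{(2\pi)^3}\,h(\omega)S(q,\omega)\,{\rm Re}\,\frac{1}{Dq^2-i\omega},
\label{golden}
\end{equation}
where $h(\omega)=(\omega/2T)^2/\sinh^2(\omega/2T)$.

The two frequency ranges overlap because $T\tau_\phi\gg1$. All other mechanisms, including the ballistic {\it e-e} collisions, are collected in a rate $1/\tau_0$.

The magnetoconductivity is
\begin{equation}
\frac{\Delta\sigma(B)}{G_0}=\int_0^\infty\! dt\,w(t)\left[\frac{e^{-\Phi(t,0)}}{t}-\frac{b\,e^{-\Phi(t,B)}}{\sinh bt}\right].
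\label{mc}
\end{equation}
Here $G_0=e^2/2\pi^2$, $b=2eDB\ll T$, and $w=1$ for the contribution of one well without transitions. For $\Phi=t/\tau_\phi$ this is the Hikami-Larkin-Nagaoka curve.\cite{HLN} The actual decay is not exponential, so a definition is needed. As in Ref.~\onlinecite{Nar02}, we take $\tau_\phi$ to be the time for which the exponential law reproduces the logarithmic high-field asymptote. In that limit the second term of Eq.~(\ref{mc}) is insensitive to $\Phi$.

The expansion parameter is $\zeta=T\tau_\phi/g\lesssim1/\ln g$. Indeed, the coupling $T/g$ has the dimension of a rate, so the $k$th order in the noise carries $(Tt/g)^k$. By the same power counting, only the first-order self-energy diverges at high frequencies. This divergence is a constant rate and is absorbed in $1/\tau_\phi$. There is no divergence at small $q$, because a uniform field drops out of Eq.~(\ref{phase}).

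At $t\sim\tau_\phi$ the decay factor therefore equals $e^{-t/\tau_\phi}[1-(\Phi-t/\tau_\phi)+O(\zeta^2)]$, with $\Phi=t/\tau_0+\langle\varphi^2\rangle/2$ averaged over the noise, the paths and the energy. The definition of $\tau_\phi$ becomes
\begin{equation}
\int_0^\infty\frac{dt}{t}\,w(t)\,e^{-t/\tau_\phi}\left[\Phi(t,0)-\frac{t}{\tau_\phi}\right]=0 .
\label{def}
\end{equation}
It fixes $\tau_\phi$ with a relative error $O(\zeta^2)$, whereas the logarithmic approximation has an error $O(\zeta)$. The cross terms between localization and interaction are of order $1/g$ up to logarithms,\cite{AAG} and are asymptotically smaller still.

In the triplet channel the interference factor is half the trace of the product of the two spin rotations. To first order in the noise correlator it equals $1-\sum_\alpha\varphi_\alpha^2/2$, where $\alpha$ labels the spin components. Hence the three spin modes enter $\Phi$ as scalar modes do.

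\section{Results and discussion}
\label{sec:results}

We begin with the contribution of one mode, omitting its index where possible. Equation~(\ref{phase}) gives
\begin{align}
\Phi_n={}&\int_0^t\!dt_1\int_0^t\!dt_2\int\!\frac{d^2q}{(2\pi)^2}\,e^{-Dq^2Q(u)}\nonumber\\
&\times\big[S_n(q,t_1-t_2)-S_n(q,t_1+t_2-t)\big],
\end{align}
where $u=|t_1-t_2|$. The exponential is the average of $e^{i{\bf q}\cdot[{\bf r}(t_1)-{\bf r}(t_2)]}$ over closed paths. It follows from the product of the propagators for the durations $u$ and $t-u$. Each is proportional to $\exp[-(br^2/4D)\coth bt']$, where $t'$ is its duration, and their gauge phases cancel. Thus
\begin{equation}
Q(u)=\frac{\sinh bu\,\sinh b(t-u)}{b\sinh bt}.
\end{equation}
Integrating over $q$ and setting $v=|t_1+t_2-t|$, we obtain
\begin{equation}
\Phi_n=\frac{T}{g}A_n(1+\lambda)\int_{u_0}^t\!du\left[\frac{t-u}{Q+\lambda u}-\int_0^{t-u}\!\frac{dv}{Q+\lambda v}\right].
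\label{Phi}
\end{equation}

The cutoff $u_0$ is fixed by Eq.~(\ref{golden}). The quantum and the truncated classical descriptions differ only at $\omega\gtrsim T$, where the noise acts as a pure rate. It is therefore enough to equate the two rates, restricting both to $y=Dq^2>y_0$ with an auxiliary $y_0\ll T$. With $x=|\omega|/y$, Eq.~(\ref{golden}) reads
\begin{align}
\gamma_n&=\frac{T}{g}A_n\int_{y_0}^\infty\frac{dy}{y}\int_0^\infty dx\,P(x)\,h(xy),\label{rate}\\
P(x)&=\frac{2\lambda(1+\lambda)}{\pi(1+x^2)(\lambda^2+x^2)} .\nonumber
\end{align}
Here $\int P\,dx=1$ and $\int P\ln x\,dx=-\ln\lambda/(\lambda-1)$. In addition, $\int_{\omega_0}^\infty h\,d\omega/\omega=\ln(T/\omega_0)+1$ for $\omega_0\ll T$. Hence
\begin{equation}
\gamma_n=\frac{T}{g}A_n\left[\ln\frac{T}{y_0}+1+\frac{\ln\lambda}{\lambda-1}\right].
\label{rate2}
\end{equation}
The classical counterpart of the square bracket is
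\[
(1+\lambda)\!\int_{y_0}^\infty\! dy\!\int_{u_0}^\infty\! du\,e^{-(1+\lambda)yu}\simeq-\ln[(1+\lambda)y_0u_0]-\gamma_E,
\]
where $\gamma_E$ is the Euler constant. Equating the two gives
\begin{equation}
\ln\frac{1}{Tu_0}=1+\gamma_E+\ln(1+\lambda)+\frac{\ln\lambda}{\lambda-1}.
\label{u0}
\end{equation}
Equations (\ref{mc}), (\ref{Phi}) and (\ref{u0}) determine the whole magnetoconductivity curve.

At $B=0$ we have $Q=u(1-u/t)$. With $u=\xi t$, the bracket in Eq.~(\ref{Phi}) becomes
\begin{equation}
K_0(\xi)=\frac{1-\xi}{\xi(1+\lambda-\xi)}-\frac1\lambda\ln\Big(1+\frac\lambda\xi\Big),
\end{equation}
and for $\delta\to0$
\begin{align}
\int_\delta^1K_0\,d\xi={}&\frac{\ln(1/\delta)-\lambda\ln(1+1/\lambda)}{1+\lambda}\nonumber\\
&-\frac{(1+\lambda)\ln(1+\lambda)-\lambda\ln\lambda}{\lambda}.
\label{K0}
\end{align}
Taking $\delta=u_0/t$, we find
\begin{align}
\Phi_n&=\frac{Tt}{g}A_n\big[\ln Tt+\gamma_E-c(\lambda)\big],\label{Phi0}\\
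c(\lambda)&=(2\lambda+1)\ln\Big(1+\frac1\lambda\Big)+\frac{\ln(1+\lambda)}{\lambda}-\frac{\ln\lambda}{\lambda-1}-1.\nonumber
\end{align}
The limits are $c(0)=0$ and $c(\infty)=1$. For an isolated well Eq.~(\ref{Phi0}) gives $(Tt/g)(\ln Tt+\gamma_E-1)$. This is the result of Marquardt \emph{et al.},\cite{Marq} whose use of closed paths we have followed.

The average of $\ln t$ with the weight $e^{-t/\tau_\phi}$ is $\ln\tau_\phi-\gamma_E$. Equation~(\ref{def}) therefore yields
\begin{equation}
\frac{1}{\tau_\phi}=\frac1{\tau_0}+\frac{T}{g}\sum_nA_n\big[\Lambda-c(\lambda_n)\big],\qquad\Lambda=\ln T\tau_\phi ,
\label{main}
\end{equation}
where the sum covers the charge and the spin modes. This formula holds for any stack of wells.

The function $c$ obeys
\begin{equation}
\frac{\lambda}{\lambda+1/2}<c(\lambda)<1 \qquad (0<\lambda<\infty).
\label{cb}
\end{equation}
To prove this, we use the integrals
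\begin{gather*}
\ln\Big(1+\frac1\lambda\Big)=\int_0^1\!\frac{dx}{\lambda+x},\quad
\frac{\ln(1+\lambda)}{\lambda}=\int_1^\infty\!\frac{dx}{x(\lambda+x)},\\
\frac{\ln\lambda}{\lambda-1}=\int_0^\infty\frac{dx}{(1+x)(\lambda+x)} .
\end{gather*}
They give
\begin{equation}
1-c=\int_0^\infty\frac{x\mu(x)\,dx}{\lambda+x},\qquad
\frac{c}{\lambda}=\int_0^\infty\frac{\mu(x)\,dx}{\lambda+x},
\end{equation}
with $\mu=(1+2x)/(1+x)$ for $x<1$ and $\mu=-1/[x^2(1+x)]$ for $x>1$. The positive part of $\mu$ has the area $\mu_+=2-\ln2$ and the negative part has the area $\mu_+-1$. The first moments of both parts equal $\ln2$ in magnitude. Since $1/(\lambda+x)$ decreases with $x$, it follows that $1-c>0$.

For the other side, we apply Jensen's inequality to the positive part, whose mean is $\bar x=(\ln2)/\mu_+$, and use $x>1$ in the negative part:
\[
\frac c\lambda\ge\frac{\mu_+}{\lambda+\bar x}-\frac{\mu_+-1}{\lambda+1}=\frac{\lambda+1.144\ldots}{(\lambda+0.530\ldots)(\lambda+1)} .
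\]
Cross multiplication shows that this exceeds $1/(\lambda+1/2)$. One consequence of Eq.~(\ref{cb}) is that the charge part of Eq.~(\ref{main}), which we call $1/\tau_s$, always equals $(AT/g)\ln(T\tau_\phi/\beta)$ with $1<\beta\le e$.

We can now determine how far the other wells can move $1/\tau_s$. Eliminating them from $\hat U$ gives ${\cal U}(z)=[1/(1+z)+Y(z)]^{-1}$, where for real $z\ge0$
\begin{equation}
\nu Y(z)=\min_{V:\,V_1=1}\Big[V^T\hat CV+\sum_{i>1}\frac{\nu_iV_i^2}{1+zD/D_i}\Big].
\label{Y}
\end{equation}
The bracket is non-negative and does not grow with $z$, so $0\le Y(z)\le Y(0)\equiv1/p$. Here $\nu/p$ is the static capacitance between well 1 and everything else. If all the other conductors lie on one side, at a distance of at least $d$, the trial choice $V_{i>1}=0$ gives $p\ge2\varkappa d$.

We thus have ${\cal U}(0)=p/(1+p)$ and
\begin{equation}
\Big(\frac1{1+z}+\frac1p\Big)^{-1}\le{\cal U}(z)\le1+z .
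\label{Ub}
\end{equation}
At $z=1$ this bounds the coefficient of the logarithm:
\begin{equation}
\frac{p^2}{(1+p)(2+p)}\le A\le\frac{2+p}{1+p}.
\label{Ab}
\end{equation}

To include the constant, let $\Lambda\ge2$ and take $z=1-1/\Lambda\ge1/2$. By Eq.~(\ref{cb}),
\[
\Lambda-c(\lambda)\le\Lambda-\frac{\lambda}{\lambda+z}=\Lambda\,\frac{(1+\lambda)z}{z+\lambda}.
\]
Summing with the weights $A_n$ and using Eq.~(\ref{modes}), we get $g/T\tau_s\le\Lambda[{\cal U}(z)-{\cal U}(0)]$. On the other side, $c\le1$ gives $g/T\tau_s\ge A(\Lambda-1)$. With Eqs.~(\ref{Ub}) and (\ref{Ab}) we arrive at
\begin{equation}
\frac{p^2(\Lambda-1)}{(1+p)(2+p)}\le\frac{g}{T\tau_s}\le\Lambda-1+\frac{\Lambda}{1+p}.
\label{bound}
\end{equation}
The value for an isolated well is $\Lambda-1$. The number of the other wells and their conductivities do not appear in Eq.~(\ref{bound}).

For a double well, Eq.~(\ref{Y}) gives $1/Y=p+sz$, where $p=2\varkappa d+\nu_1/\nu_2$ and $s=g_1/g_2$. Intrawell singlet Landau parameters $F_i^\rho$ would only add $F_1^\rho+F_2^\rho\nu_1/\nu_2$ to $p$. The function
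\[
{\cal U}(z)=\frac{(1+z)(p+sz)}{1+p+(1+s)z}
\]
contains two modes. One has $\lambda=\infty$ and the weight $s/(1+s)$. The other has $\lambda=(1+p)/(1+s)$ and the weight $a(\lambda)/(1+s)$. Therefore
\begin{equation}
\frac{g}{T\tau_s}=\Lambda-1+\frac{a(\lambda)[\Lambda-c(\lambda)]-(\Lambda-1)}{1+s}.
\label{double}
\end{equation}
For identical wells $\lambda=1+\varkappa d$, and the coefficient of $\Lambda$ coincides with the square bracket in Eq.~(8) of Ref.~\onlinecite{Minkov}.

Equation~(\ref{double}) shows that the bounds are sharp. As $s\to\infty$, with the temperature lowered so that the conditions of Sec.~\ref{sec:model} hold, it reaches the upper bounds in both Eq.~(\ref{Ab}) and Eq.~(\ref{bound}). As $s\to0$ it reaches the lower bound in Eq.~(\ref{Ab}). In that limit it reproduces the lower bound in Eq.~(\ref{bound}) with $\Lambda-1$ replaced by $\Lambda-c(1+p)$, which is larger by less than $1/(3+2p)$.

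The last term in Eq.~(\ref{double}) changes sign. For $\lambda\le1/3$ we have $a\ge1$ and $c<1$, so it is positive. It is negative when
\[
(\lambda-1)^2(1-c)<(3\lambda-1)(\Lambda-1).
\]
For $\Lambda\ge2$, Eq.~(\ref{cb}) guarantees this if $(\lambda-1)^2\le(3\lambda-1)(1+2\lambda)$, that is, if $\lambda\ge2/5$. Thus the second well
\begin{equation}
\begin{aligned}
&\text{lengthens }\tau_\phi\ \text{ if }\ g_1/g_2\le(5p+3)/2,\\
&\text{shortens }\tau_\phi\ \text{ if }\ g_1/g_2\ge3p+2 .
\end{aligned}
\label{sign}
\end{equation}
The boundary tends to $3p+2$ at large $\Lambda$. For equal densities of states this is $6\varkappa d+5$. The reason for the reversal is that a resistive well is too slow to screen the fluctuations of the first one, while its own density still fluctuates.

We turn to the interwell transitions. They are resonant and matter mainly near the balance,\cite{Raichev,Minkov} so we take identical wells and introduce $\Gamma=2/\tau_{12}\ll1/\tau$. Label the wells by $\eta=\pm1$ and write $V=V_++\eta V_-$. The even and the odd fields are uncorrelated, and the transitions have three effects.

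First, they relax the odd densities, so that $Dq^2\to Dq^2+\Gamma$ in the odd polarization operator and in Eq.~(\ref{noise}). There are eight modes, each with the weight $a(\lambda_n)/2$. The even charge mode has $\lambda=\infty$ and the odd one has $\lambda=1+\varkappa d$. The three even and the three odd spin modes have $\lambda=1+F^\sigma$.

Second, a closed path must end in the well where it started. For the two wells together this gives $w(t)=1+e^{-\Gamma t}$ in Eq.~(\ref{mc}).

Third, the odd field enters $\varphi$ with the sign $\eta(t_1)$. Averaging $\eta(t_1)\eta(t_2)$ over the random hops with the weight $1+\eta(0)\eta(t)$ gives
\[
\chi(u)=\frac{e^{-\Gamma u}+e^{-\Gamma(t-u)}}{1+e^{-\Gamma t}} .
\]

For $\Gamma\ll T$ the cutoff (\ref{u0}) is unchanged. The even modes obey Eq.~(\ref{Phi}), and an odd mode gives
\begin{align}
\Phi_n={}&\frac{T}{2g}a(\lambda)(1+\lambda)\int_{u_0}^t du\,\chi(u)\nonumber\\
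&\times\left[\frac{(t-u)e^{-\lambda\Gamma u}}{Q+\lambda u}-\int_0^{t-u}\frac{e^{-\lambda\Gamma v}\,dv}{Q+\lambda v}\right].
\label{odd}
\end{align}
Together with Eq.~(\ref{mc}), this is the magnetoconductivity of the pair.

To find $\tau_\phi$, we put $B=0$ and split Eq.~(\ref{odd}) into its value at $\Gamma=0$ and a remainder, which needs no cutoff. After $u$ and $v$ are scaled by $t$, the integrals over $t$ and $v$ in Eq.~(\ref{def}) are elementary. With $\theta=\Gamma\tau_\phi$ the result is
\begin{align}
\frac1{\tau_\phi}=\frac1{\tau_0}&+\frac{T}{2g}\sum_{\rm all}a(\lambda_n)\Big[\Lambda-c(\lambda_n)-\frac{\ln(1+\theta)}{2+\theta}\Big]\nonumber\\
&+\frac{T}{2g}\sum_{\rm odd}a(\lambda_n)R(\theta,\lambda_n),
\label{tun}
\end{align}
where
\begin{align*}
R={}&(1+\lambda)\int_0^1d\xi\,\Big\{\frac{1+\theta}{2+\theta}\big[K(\xi,\xi)+K(\xi,1-\xi)\big]\\
&\qquad\qquad\qquad-K_0(\xi)\Big\},\\
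K(\xi,x)={}&\frac{1-\xi}{\xi(1+\lambda-\xi)(1+\theta x+\lambda\theta\xi)}\\
&-\frac{1}{\lambda(1+\theta x^2)}\ln\frac{(\xi+\lambda)(1+\theta x)}{\xi\,[1+\theta x+\lambda\theta(1-\xi)]} .
\end{align*}

For $\theta\gg1$ the odd noise and the odd interference decay in a time much shorter than $\tau_\phi$. The odd modes then act as pure rates at any $\Gamma/T$. These are given by Eq.~(\ref{rate}) with $y=Dq^2+\Gamma$, that is, with $y_0=\Gamma$:
\begin{equation}
\frac1{\tau_\phi}=\frac1{\tau_0}+\frac{T}{2g}\sum_{\rm even}a(\lambda_n)[\Lambda-c(\lambda_n)]+\sum_{\rm odd}\gamma_n\big|_{y_0=\Gamma}.
\label{fast}
\end{equation}
For $\Gamma\gg T$ each odd rate falls off as $\pi T^2(1-1/\lambda)^2/3g\Gamma$, and a single layer of conductance $2g$ remains.

Equations (\ref{tun}) and (\ref{fast}) overlap at $1/\tau_\phi\ll\Gamma\ll T$, which provides a check. At large $\theta$ only the first term of $K(\xi,\xi)$ survives. Its integral from $\delta$ is $-\ln[\theta(1+\lambda)\delta]/(1+\lambda)$. With Eq.~(\ref{K0}) this gives $R\to-\ln\theta+1+c+\ln\lambda/(\lambda-1)$, and Eq.~(\ref{rate2}) is recovered. The two formulas therefore cover all $\Gamma\ll1/\tau$.

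A fit by one Hikami-Larkin-Nagaoka curve with the prefactor 2, matched at high field, returns $1/\tau_\phi^*=\sqrt{1+\theta}/\tau_\phi$. Expanding $K$ in $\theta$ gives $R\simeq-\theta(1+1/\lambda)J(\lambda)$, where
\[
J(\lambda)=\int_0^1d\xi\left[\xi(1-\xi)\ln\Big(1+\frac\lambda\xi\Big)-\frac{\lambda(1-\xi)^2}{1+\lambda-\xi}\right].
\]
For rare transitions we then find
\begin{align}
\frac1{\tau_\phi^*}&=\frac1{\tau_\phi}\Big|_{\Gamma=0}+\frac{1-\zeta Z}{\tau_{12}},\label{add}\\
Z&=\frac12\sum_{\rm all}a(\lambda_n)+\sum_{\rm odd}\Big(1-\frac1{\lambda_n}\Big)^2J(\lambda_n).\nonumber
\end{align}
The additive rule $1/\tau_\phi^*=1/\tau_\phi+1/\tau_{12}$, used in Ref.~\onlinecite{Minkov} to extract $\tau_{12}$, thus has a correction of first order in $\zeta$.

Let us apply these results to structure 3243 of Ref.~\onlinecite{Minkov} at $T=1.35$~K. The reported values $\tau=5.5\times10^{-13}$~s and $B_{tr}=1/4eD\tau=8.4$~mT, with $m=0.067m_0$, give $g\approx41$. The measured $\tau_\phi\approx5\times10^{-11}$~s gives $\Lambda\approx2.18$ and $\zeta\approx0.21$. For $\varkappa d=3.6$ the odd charge mode has $\lambda=4.6$, $a=0.503$, $c=0.957$ and $J=0.123$.

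At fixed $F^\sigma$ the spin modes cancel from the difference between the double and the single well. Away from the resonance, Eq.~(\ref{double}) gives, to first order in $\zeta$,
\begin{equation}
\tau_\phi\,\delta\frac1{\tau_s}=\frac\zeta2\big[a(\Lambda-c)-(\Lambda-1)\big]\approx-0.06 .
\label{six}
\end{equation}
Equation~(\ref{bound}) with $p\ge7.2$ extends this to any density and mobility of the second well for which the conditions of Sec.~\ref{sec:model} hold:
\begin{equation}
-0.08<\tau_\phi\,\delta\frac1{\tau_s}<0.06 .
\label{eight}
\end{equation}
Both limits are well below the 20\% resonant dip that was resolved in the experiment. For that dip the charge modes give $Z\approx0.83$, so the initial slope in Eq.~(\ref{add}) is about 18\% less than the additive rule assumes.

The 25\% estimate of Ref.~\onlinecite{Minkov} amounts to ascribing the whole measured rate to the diffusive singlet term. According to Eq.~(\ref{main}), this term supplies only the fraction $\zeta(\Lambda-1)\approx0.25$ of it. The usual replacement of $\Lambda-1$ by $\ln g$, which is legitimate with logarithmic accuracy, triples the term for these parameters. The second well does reduce the singlet term by about a quarter, but this is a small part of the total.

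These numbers have two limitations. First, $T\tau_\phi\approx9$ is only moderately large, and the fitted time is not exactly the asymptotic one of Eq.~(\ref{def}), so Eqs.~(\ref{six}) and (\ref{eight}) are estimates for this sample. Second, with $F^\sigma\approx-0.3$ the diffusive modes account for only about a third of the measured rate. We have not calculated the remainder $1/\tau_0$ or its dependence on the second well. What follows from the calculation is that the diffusive theory does not require an effect of the size that was looked for.

Finally, we compare our model with that of Ref.~\onlinecite{BGT}, where common disorder leaves eight more modes, associated with interwell coherence. In that model Eq.~(\ref{main}) still applies and supplies the missing constants. Each extra mode has $\lambda=1+F_v$, where $F_v$ is the interwell exchange parameter, and the weight $a(\lambda)/2$, because the isospin trace works in first order as the spin trace does. These modes require interwell coherence to last longer than $1/T$. In structure 3243, however, the resonance of $1/\tau_{12}$ was fitted with the width $1/\tau\approx10\,T$.\cite{Minkov} This points to a much shorter coherence time and is our reason for choosing independent disorder. Equation~(\ref{six}) makes no use of the extra modes.

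\section{Conclusion}

We have calculated the diffusive {\it e-e} dephasing rate, with the constant under the logarithm, for a well in an arbitrary stack, and for a balanced double well at any rate of incoherent transitions. The influence of the neighbors on the singlet rate is confined by bounds that contain only their static capacitance to the well. The effect of a second well reverses its sign at a conductance ratio between $(5p+3)/2$ and $3p+2$, which can be tested in a structure with independently gated layers. For the structure of Ref.~\onlinecite{Minkov} the calculated change is about 6\% of the measured rate, so the observed insensitivity of $\tau_\phi$ does not by itself call for a compensating multiplet contribution. The ballistic part of the rate and the transitions between unequal wells remain to be treated with the same accuracy.

\begin{thebibliography}{99}
\bibitem{AAK} B.~L.~Altshuler, A.~G.~Aronov, and D.~E.~Khmelnitsky, J. Phys. C {\bf 15}, 7367 (1982).
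\bibitem{AAG} I.~L.~Aleiner, B.~L.~Altshuler, and M.~E.~Gershenson, Waves Random Media {\bf 9}, 201 (1999).
\bibitem{Nar02} B.~N.~Narozhny, G.~Zala, and I.~L.~Aleiner, Phys. Rev. B {\bf 65}, 180202 (2002).
\bibitem{Marq} F.~Marquardt, J.~von Delft, R.~A.~Smith, and V.~Ambegaokar, arXiv:cond-mat/0510556, in particular Eq.~(12b); the diagrammatic derivation is in arXiv:cond-mat/0510557.
\bibitem{Minkov} G.~M.~Minkov, A.~V.~Germanenko, O.~E.~Rut, A.~A.~Sherstobitov, A.~K.~Bakarov, and D.~V.~Dmitriev, arXiv:1007.3374.
\bibitem{BGT} I.~S.~Burmistrov, I.~V.~Gornyi, and K.~S.~Tikhonov, Phys. Rev. B {\bf 84}, 075338 (2011); arXiv:1102.0084.
\bibitem{Bur} I.~S.~Burmistrov, arXiv:1609.07874.
\bibitem{Kech} K.~Kechedzhi, E.~H.~Hwang, and S.~Das Sarma, arXiv:1208.3470.
\bibitem{Guinea} F.~Guinea, arXiv:cond-mat/0406338.
\bibitem{Averkiev} N.~S.~Averkiev, L.~E.~Golub, and G.~E.~Pikus, Semiconductors {\bf 32}, 1087 (1998).
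\bibitem{Raichev} O.~E.~Raichev and P.~Vasilopoulos, J. Phys.: Condens. Matter {\bf 12}, 589 (2000); arXiv:cond-mat/9912169.
\bibitem{HLN} S.~Hikami, A.~I.~Larkin, and Y.~Nagaoka, Prog. Theor. Phys. {\bf 63}, 707 (1980).
\end{thebibliography}

\end{document}
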